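\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Ho}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\allone}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ld}{\lambda^{\dagger}}
\newcommand{\lmin}{\lambda_{\min}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Algebraic integers as smallest eigenvalues]
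{Algebraic integers as smallest eigenvalues of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 05C22, 11R80, 15A18}

\begin{document}

\begin{abstract}
We show that a real number less than $-2.0274$ is the smallest eigenvalue
of a graph if and only if it is a totally real algebraic integer which is
the least of its conjugates. The constant cannot be replaced by $-2.0198$.
This is an exact counterpart of the theorem of Jiang and Polyanskii on the
limit points of smallest eigenvalues. The proof rests on a version of
Hoffman's limit theorem in which a fat vertex is replaced by a finite graph
that produces a prescribed eigenvalue, with no passage to the limit.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph, and let $\theta=\lmin(G)$ be the smallest
eigenvalue of its adjacency matrix $A(G)$. The characteristic polynomial of
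$A(G)$ is monic, has integer coefficients, and has only real zeros.
Hence $\theta$ is a totally real algebraic integer, and none of its
conjugates is less than $\theta$. We call a number with these two properties
\textbf{minimal}. Our concern is the converse: which minimal numbers are
smallest eigenvalues of graphs?

If one only asks for an eigenvalue, in an arbitrary position in the
spectrum, then the answer is known. Hoffman \cite{H75} conjectured that
every totally real algebraic integer is an eigenvalue of a graph. This was
proved by Estes \cite{Estes} (see also \cite{BEG}), and Salez \cite{Salez}
showed that the graph can be taken to be a tree. These constructions do not
control the remaining eigenvalues.

The smallest eigenvalue is subject to further restrictions. The graphs with
$\lmin\geq-2$ are described by the theorem of Cameron, Goethals, Seidel, and
Shult \cite{CGSS}, and their smallest eigenvalues form a sparse set. Below
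$-2$, work has concentrated on limit points, following Hoffman \cite{H77b}
and Doob \cite{Doob}. Set
\[
\lambda^*=\rho^{1/2}+\rho^{-1/2}\approx2.01980,
\]
where $\rho$ is the real zero of $x^3-x-1$.

\begin{theorem}[Jiang and Polyanskii \cite{JP}]\label{thm:JP}
A real number $\theta<-2$ is a limit point of the set of smallest
eigenvalues of graphs if and only if $\theta\leq-\lambda^*$.
\end{theorem}

The connected graphs with smallest eigenvalue in $(-\lambda^*,-2)$ were
later classified by Acharya and Jiang \cite{AJ}. Below $-\lambda^*$,
Theorem~\ref{thm:JP} determines the closure of the set of smallest
eigenvalues, but as far as we know the set itself has not been determined
on any interval there. The closest exact results concern the spectral
radius. Lind \cite{Lind} characterized the spectral radii of directed
graphs, and Ding, Ge, and Liu \cite{DGL} characterized those of graphs among
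quadratic integers and among numbers at most $2$ (see also \cite{Dong}).
Through bipartite graphs, a result on the spectral radius can only reach
numbers $\theta$ whose conjugates all lie in $[\theta,-\theta]$. The
conjugates of a minimal number, however, may be arbitrarily large.

In this paper, we determine the set of smallest eigenvalues on almost all
of the half-line in Theorem~\ref{thm:JP}. Let $\ld\approx2.02739$ be the
largest zero of
\begin{equation}\label{eq:poly}
x^{10}-x^9-9x^8+8x^7+27x^6-20x^5-31x^4+17x^3+12x^2-4x-1.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\theta$ be a minimal number satisfying one of the following conditions:
\begin{itemize}
\item[$(1)$] $\theta<-\ld$;
\item[$(2)$] $\theta<-\lambda^*$, and $\theta$ has no conjugate in
$[-\lambda^*,-2)$.
\end{itemize}
Then $\theta$ is the smallest eigenvalue of a connected graph.
\end{theorem}

Thus, below $-\ld$, the smallest eigenvalues of graphs are exactly the
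minimal numbers. The constant $\lambda^*$ in Part $(2)$ is best possible,
and the constant $\ld$ in Part $(1)$ is within $0.008$ of the best possible
one (see Proposition~\ref{prop:sharp}).

Our starting point is Hoffman's limit theorem, as treated by Gavrilyuk,
Munemasa, Sano, and Taniguchi \cite{GMST}. It says that replacing the fat
vertices of a Hoffman graph by large cliques subtracts, in the limit, a
Schur complement term from the adjacency matrix. We replace a fat vertex by
a clique whose vertices carry further graphs, and we compute the Schur
complement exactly, as an element of $\Q(\theta)$. The values that arise
form an additive semigroup which is closed under a fractional linear map.
The use of such a semigroup is an idea of Salez \cite{Salez}. The new
difficulty is that all graphs involved must keep their smallest eigenvalue
above $\theta$. Hence the semigroup consists of positive numbers, and
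nothing can be subtracted. We overcome this in Section~\ref{sec:exact} by
showing that the semigroup contains all sufficiently large elements of the
group it generates.

In Section~\ref{sec:proof}, we construct Hoffman graphs to which this result
applies, and we prove Theorem~\ref{thm:main}. That construction adapts the
greedy argument of Shearer \cite{Shearer} and the device, used in \cite{JP},
of attaching cliques along a long path. In Section~\ref{sec:cons}, we discuss
the constants, signed graphs, and graphs with large minimum degree.

\section{Preliminaries}\label{sec:pre}

A \textbf{Hoffman graph} $\Ho$ is a graph whose vertices are labeled
\textbf{slim} or \textbf{fat}, such that the fat vertices form an independent
set and each of them has a slim neighbor \cite{WN}. Let $A_s$ be the
adjacency matrix of the slim vertices, and let $C$ be the slim-versus-fat
block of the adjacency matrix. We write $\lmin(\Ho)$ for the smallest
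eigenvalue of $A_s-CC^\top$, and $G(\Ho,t)$ for the graph in which each fat
vertex has been replaced by a clique of size $t$. Hoffman's limit theorem
(see \cite[Theorems~3.6 and 4.2]{GMST}) states that
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\lmin(G(\Ho,t))=\lmin(\Ho).
\end{equation}

A \textbf{rooted graph} is a connected graph $H$ with a distinguished vertex
$o$. Let $\Ho(H)$ be the Hoffman graph obtained from $H$ by adding one fat
vertex, adjacent to $o$ only. We define two rational functions with rational
coefficients by
\[
g_H(z)=\frac{\det(zI+A(H-o))}{\det(zI+A(H))},\qquad
\eta_H(z)=(z-2)\,\frac{g_H(z)}{1-g_H(z)}.
\]

\begin{definition}
Let $z>2$. A rooted graph $H$ is \textbf{$z$-positive} if $zI+A(H)$ is
positive definite. A $z$-positive graph $H$ is \textbf{$z$-admissible} if
$g_H(z)<1$, and \textbf{$z$-deficient} if $g_H(z)>1$. In the latter case,
its \textbf{deficit} is
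\[
y_H(z)=\frac{z-2}{g_H(z)-1}=2-z-\eta_H(z).
\]
\end{definition}

If $H$ is $z$-positive, then $g_H(z)>0$, and $1/g_H(z)$ is the Schur
complement of $zI+A(H)$ onto the root:
\begin{equation}\label{eq:schur}
\frac1{g_H(z)}=z-\mathbf{b}^\top(zI+A(H-o))^{-1}\mathbf{b},
\end{equation}
where $\mathbf{b}$ is the characteristic vector of the neighborhood of $o$.
It follows that
\begin{equation}\label{eq:mono}
\frac1{g_H(z')}\geq\frac1{g_H(z)}+z'-z\quad(z'\geq z).
\end{equation}
It also follows that $H$ is $z$-admissible if and only if
$\lmin(\Ho(H))>-z$. In this case $\eta_H(z)>0$.

For rooted graphs $H_1,\dots,H_n$, let $\langle H_1,\dots,H_n\rangle$ be the
graph obtained from their disjoint union by joining every two roots. Let
$[H_1,\dots,H_n]$ be the graph $\langle K_1,H_1,\dots,H_n\rangle$, rooted at
the vertex of $K_1$. We allow $n=0$ here. Finally, set
\[
T_z(x)=1-\frac1{z-1+x},\qquad\text{so that}\qquad
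T_z^{-1}(x)=\frac1{1-x}-(z-1).
\]

\begin{lemma}\label{lem:clique}
Let $z>2$, let $H_1,\dots,H_n$ be $z$-admissible, and set
$\tau=\sum_{i=1}^n\eta_{H_i}(z)$. Let $H_0$ be $z$-deficient with deficit
$y$. Then the following statements hold.
\begin{enumerate}
\item\label{c1} $H=[H_1,\dots,H_n]$ is $z$-admissible, and
$\eta_H(z)=T_z(\tau)$.
\item\label{c2} If $\tau=y$, then
$\lmin(\langle H_0,H_1,\dots,H_n\rangle)=-z$.
\item\label{c3} If $T_z(0)<y-\tau<1$, then $[H_0,H_1,\dots,H_n]$ is
$z$-deficient with deficit $T_z^{-1}(y-\tau)$.
\item\label{c4} If $y>1$, then $H=[H_0]$ is $z$-admissible, and
$\eta_H(z)=T_z(\eta_{H_0}(z))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $w=z-2$ and $\eta_i=\eta_{H_i}(z)$, so that $1/g_{H_i}(z)=1+w/\eta_i$
and $\eta_0=-w-y$. In each case, we first take the Schur complement of
$zI+A$ with respect to the non-root vertices of the graphs $H_i$, which form
a positive definite block. The block of the roots of the $H_i$ then becomes
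$J+\diag(w/\eta_i)$. If $s=\sum_i\eta_i\neq-w$, then
\begin{equation}\label{eq:SM}
\allone^\top\bigl(J+\diag(w/\eta_i)\bigr)^{-1}\allone=\frac{s}{w+s}.
\end{equation}

\ref{c1} The block is positive definite, and \eqref{eq:SM} gives
$1/g_H(z)=z-1+w/(w+\tau)>1$. Hence $H$ is $z$-admissible, and
$\eta_H(z)=(w+\tau)/(1+w+\tau)=T_z(\tau)$.

\ref{c2} By \eqref{eq:SM}, the Schur complement onto the root of $H_0$ is
\[
1+\frac{w}{\eta_0}-\frac{\tau}{w+\tau}=\frac{w}{w+\tau}-\frac{w}{w+y}.
\]
Thus $zI+A(\langle H_0,\dots,H_n\rangle)$ is positive semidefinite and
singular if $\tau=y$, and it is positive definite if $\tau<y$.

\ref{c3} Set $x=y-\tau$ and $H=[H_0,\dots,H_n]$. We have just seen that
$zI+A(H-o)$ is positive definite. By \eqref{eq:SM},
$1/g_H(z)=z-1-w/x$. This lies in $(0,1)$, since
$T_z(0)=w/(1+w)<x<1$. The deficit of $H$ is $x/(1-x)-w=T_z^{-1}(x)$.

\ref{c4} We have $1/g_H(z)=z-g_{H_0}(z)=1+w-w/y>1$. Hence $H$ is
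$z$-admissible, and $\eta_H(z)=y/(y-1)=T_z(\eta_0)$.
\end{proof}

Note that $G(\Ho(H_0),t)=\langle H_0,K_1,\dots,K_1\rangle$, for which
$\tau=t(z-2)/(z-1)$. Thus the limit \eqref{eq:limit} corresponds to letting
$\tau\to\infty$, whereas we shall solve the equation $\tau=y$.

Let $E_{10}$ be the tree with one vertex of degree $3$ whose three arms have
$1$, $2$ and $6$ vertices, rooted at the end of the longest arm.

\begin{lemma}\label{lem:E10}
We have $\lmin(\Ho(E_{10}))=-\ld$, and $\eta_{E_{10}}(z)<0$ for $2<z<\ld$.
\end{lemma}
\begin{proof}
The graph $E_{10}-o$ is the extended Dynkin diagram $\tilde E_8$, with
smallest eigenvalue $-2$. We have
\begin{align*}
\det(zI+A(E_{10}))&=z^{10}-9z^8+27z^6-31z^4+12z^2-1,\\
\det(zI+A(\tilde E_8))&=z^9-8z^7+20z^5-17z^3+4z.
\end{align*}
Their difference is the polynomial $\Phi(z)$ in \eqref{eq:poly}, and it equals
the determinant of $zI+A(E_{10})-\ee_o\ee_o^\top$. This proves the first
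assertion. For $2<z<\ld$, this matrix is not positive semidefinite, while
its principal submatrix $zI+A(\tilde E_8)$ is positive definite. Hence
$\Phi(z)<0$, and
$\eta_{E_{10}}(z)=(z-2)\det(zI+A(\tilde E_8))/\Phi(z)<0$.
\end{proof}

\section{An exact form of Hoffman's limit theorem}\label{sec:exact}

Throughout this section, $\lambda>2$ is a totally real algebraic integer of
degree $d\geq2$, with conjugates $z_1=\lambda,z_2,\dots,z_d$. We assume the
following condition.
\begin{itemize}
\item[(H)] For every $j\geq2$ with $z_j>2$, there exists a
$\lambda$-admissible graph $H$ with $\eta_H(z_j)<0$.
\end{itemize}

Let $\cO$ be the ring of integers of $K=\Q(\lambda)\subset\R$. For $x\in K$,
let $x^{(j)}$ be the image of $x$ under $\lambda\mapsto z_j$. We identify $x$
with $(x^{(1)},\dots,x^{(d)})\in\R^d$, so that $\cO$ is a lattice.
Inequalities always refer to the real number $x=x^{(1)}$. We write
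$\den(x)$ for the least positive integer $b$ with $bx\in\cO$, and we set
\[
\|x\|=\max_{j\geq2}|x^{(j)}|,\qquad \ell(x)=\log(2+\den(x)+\|x\|).
\]
By Dirichlet's unit theorem, there is a unit $u\in\cO$ with $u>1$ and
$\|u\|<1$. Unless stated otherwise, constants depend only on $\lambda$.

Set $a=\lambda-1$ and $T=T_\lambda$. Let $\Sigma\subset K$ be the set of all
finite sums, including the empty sum, of numbers $\eta_H(\lambda)$ with $H$
$\lambda$-admissible. Its elements are nonnegative, and
Lemma~\ref{lem:clique}\ref{c1} gives
\begin{equation}\label{eq:closed}
\Sigma+\Sigma\subseteq\Sigma,\qquad T(\Sigma)\subseteq\Sigma.
\end{equation}
Observe that $\eta_H(\lambda)^{(j)}=\eta_H(z_j)$ and
$T(x)^{(j)}=T_{z_j}(x^{(j)})$.

\begin{lemma}\label{lem:interior}
The vector $\ee_1=(1,0,\dots,0)$ is an interior point of the convex cone
generated by $\Sigma$.
\end{lemma}
\begin{proof}
For $J\subseteq\{1,\dots,d\}$, let $\Sigma_J$ be the closure of the
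projection of $\Sigma$ to $\R^J$. Since $T(0)\neq0$, the elements
$T(nT(0))\in\Sigma$ converge to $\allone$ as $n\to\infty$. By
\eqref{eq:closed}, the closure of $\Sigma$ therefore contains the vectors
\[
\mathbf{v}_m=\Bigl(1-\frac1{z_j-1+m}\Bigr)_{j=1}^d\quad(m=0,1,2,\dots).
\]
As rational functions of $m$, the coordinates have distinct poles, so they
are linearly independent. Hence the $\mathbf{v}_m$ span $\R^d$, and so does
$\Sigma$.

Let $j\geq2$. We claim that $\Sigma_{\{j\}}=\R$. This set contains a negative
number. Indeed, if $z_j>2$ this is (H), and if $z_j<2$ we take
$\mathbf{v}_m$ with $0<z_j-1+m<1$. It also contains $1$. A closed
subsemigroup of $\R$ with elements of both signs is a group. This group is
not discrete, because $\mathbf{v}_m\to\allone$. The claim follows.

Next, suppose that $\Sigma_J=\R^J$ and $j\notin J$. Consider the convex cone
generated by the projection of $\Sigma$ to $\R^{J\cup\{j\}}$. Its interior is
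nonempty, and projects to a dense convex subset of $\R^J$, hence onto $\R^J$.
Therefore
\begin{equation}\label{eq:axis}
\text{this cone has a nonzero interior point on the $j$th axis.}
\end{equation}
Suppose further that $j\geq2$. Write this point as the projection of a finite
sum $\sum_ic_i\tau_i$ with $c_i\geq0$ and $\tau_i\in\Sigma$, and set
$\sigma_n=\sum_i\lfloor nc_i\rfloor\tau_i\in\Sigma$. Then
$|\sigma_n^{(j)}|\to\infty$, while along a subsequence the coordinates in $J$
converge, say to $(q_i)_{i\in J}$. For $\tau\in\Sigma$, the projection of
$T(\tau+\sigma_n)$ then converges to
\[
\bigl((T_{z_i}(\tau^{(i)}+q_i))_{i\in J},\,1\bigr),
\]
provided that no pole occurs. Since $\Sigma_J=\R^J$, these limits are dense
in $\R^J\times\{1\}$. Thus $\Sigma_{J\cup\{j\}}$ contains $\R^J\times\{1\}$.
Adding elements of $\Sigma$ and using $\Sigma_{\{j\}}=\R$, we obtain
$\Sigma_{J\cup\{j\}}=\R^{J\cup\{j\}}$.

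By induction, $\Sigma_J=\R^J$ for $J=\{2,\dots,d\}$. The result now follows
from \eqref{eq:axis} with $j=1$, because the elements of $\Sigma$ are
nonnegative.
\end{proof}

The next lemma is a lattice point argument of the kind used by Lind
\cite{Lind}.

\begin{lemma}\label{lem:cone}
Let $F\subseteq K$, and suppose that $\ee_1$ is an interior point of the
convex cone generated by $F$. Then there exist a positive integer $D$ and
$c>0$ such that every $x\in D\cO$ with $x\geq c\|x\|$ is a sum of elements
of $F$, with repetitions allowed.
\end{lemma}
\begin{proof}
We may assume that $F$ is finite. For large $c$, every $x$ with
$x\geq c\|x\|$ lies in the cone. By Carath\'eodory's theorem, such an $x$ has
nonnegative coordinates in some basis of $K$ contained in $F$. There are
finitely many such bases, so we can choose $D$ such that the elements of
$D\cO$ have integer coordinates in all of them.
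\end{proof}

By Lemmas~\ref{lem:interior} and \ref{lem:cone}, we can fix $D\geq2$ and $c$
such that
\begin{equation}\label{eq:cone}
x\in D\cO,\quad x\geq c\|x\|\quad\Longrightarrow\quad x\in\Sigma.
\end{equation}
Our first aim is to replace $\|x\|$ by its logarithm, and to allow
denominators.

\begin{lemma}\label{lem:approx}
For every positive integer $N$, there is a constant $C_N$ with the following
property. Every real interval of length $\delta\leq1$ contains, from each
residue class of $\cO$ modulo $N$, an element $\gamma$ with
$\ell(\gamma)\leq C_N\log(2/\delta)$.
\end{lemma}
\begin{proof}
Let $R_N$ be the covering radius of $N\cO$ in the maximum norm, and let $\xi$
belong to a fixed set of representatives modulo $N$. Let $t+\xi$ be the
midpoint of the interval, and let $n\geq0$ be least with
$R_Nu^{-n}<\delta/2$. Choose $\gamma'\in N\cO$ within distance $R_N$ of
$tu^n\ee_1$. Then $\gamma=\xi+u^{-n}\gamma'$ lies in the interval, and
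$\|\gamma\|\leq\|\xi\|+R_N\|u^{-1}\|^n$.
\end{proof}

\begin{lemma}\label{lem:digits}
There exist a positive multiple $E$ of $D$ and a constant $C$ with the
following property. Let $R$ be the covering radius of $E\cO$ in the maximum
norm. For every $\beta\in E\cO$ with $R\leq\beta\leq3R$, and every positive
integer $b\equiv1\pmod E$, there is $m\in D\Z$ such that
\[
0\leq m\leq C\ell(\beta),\qquad m-\frac{\beta}{b}\in\Sigma.
\]
\end{lemma}
\begin{proof}
Choose finitely many elements $x_i\in1+D\cO$ with $x_i>1$, such that
$(x_i^{(2)},\dots,x_i^{(d)})$ takes all $2^{d-1}$ sign patterns. The positive
numbers $1/(ax_i)$ also take all sign patterns. Hence every nonzero linear
form $f$ on $\R^d$ with $f(\ee_1)\leq0$ is negative at one of them. This means
that $\ee_1$ is an interior point of the cone they generate. By
Lemma~\ref{lem:cone}, there exist a multiple $E$ of $D$ and $c'>0$ such that
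every $\alpha\in E\cO$ with $\alpha\geq c'\|\alpha\|$ is a sum of $m(\alpha)$
numbers of the form $1/(ax_i)$. Representing $\alpha/D$ and repeating the
representation $D$ times, we may assume that $D$ divides $m(\alpha)$. Since
the summands are positive, $m(\alpha)=O(\alpha)$.

Let $v$ be a power of $u$ with $v\equiv1\pmod D$, so large that
\[
\|v\|\leq\tfrac12,\qquad v\geq2c'+3,\qquad
a(x_iv-1)\geq c\|a\|(\|x_i\|+1)\quad\text{for all $i$}.
\]
For $n\geq1$, the element $x=a(bx_iv^n-1)$ lies in $D\cO$, and
\[
x\geq ba(x_iv-1)\geq cb\|a\|(\|x_i\|+1)\geq c\|x\|.
\]
By \eqref{eq:cone} and \eqref{eq:closed}, we have
$T(x)=1-1/(abx_iv^n)\in\Sigma$. Summing these elements, we obtain
\begin{equation}\label{eq:digit}
m(\alpha)-\frac{\alpha}{bv^n}\in\Sigma
\quad(\alpha\in E\cO,\ \alpha\geq c'\|\alpha\|,\ n\geq1).
\end{equation}

We now expand $\beta$ in base $v$. Set $\beta_1=v\beta$. Given
$\beta_n\in E\cO$ with $Rv\leq\beta_n\leq3Rv$, choose $\alpha_n\in E\cO$
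within distance $R$ of $(\beta_n-2R)\ee_1$, and set
$\beta_{n+1}=v(\beta_n-\alpha_n)$. Then $Rv\leq\beta_{n+1}\leq3Rv$ and
$\|\beta_{n+1}\|\leq(\|\beta_n\|+R)/2$. Hence $\|\beta_L\|\leq2R$ for some
$L=O(\ell(\beta))$. At this point we stop, and we take $\alpha_L=\beta_L$.
Then
\[
\beta=\sum_{n=1}^L\frac{\alpha_n}{v^n},\qquad
R(v-3)\leq\alpha_n\leq3Rv,\qquad\|\alpha_n\|\leq2R.
\]
Thus \eqref{eq:digit} applies to each $\alpha_n$, and the result follows with
$m=\sum_nm(\alpha_n)=O(L)$.
\end{proof}

We fix $E$ and $R$ as in Lemma~\ref{lem:digits}. Let $\cO_E$ be the ring of
those $x\in K$ for which $\den(x)$ is prime to $E$, and set $\fm=E\cO_E$.
Every $x\in K$ satisfies $E^jx\in\cO_E$ for some $j\geq0$. Taking norms, we
see that the elements of $1+\fm$ are units of $\cO_E$.

\begin{lemma}\label{lem:log}
There is a constant $C'$ such that every $\sigma\in\fm$ with
$\sigma\geq C'\ell(\sigma)$ belongs to $\Sigma$.
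\end{lemma}
\begin{proof}
Choose a positive integer $b\leq E\den(\sigma)$ with $b\equiv1\pmod E$ and
$b\sigma\in E\cO$. By Lemma~\ref{lem:approx}, there is $\gamma\in E\cO$ with
$\ell(\gamma)=O(\ell(\sigma))$ such that $\beta=b(\gamma-\sigma)$ lies in
$[R,3R]$. Choose $\gamma'\in E\cO$ within distance $R$ of $(\gamma+2R)\ee_1$,
and set $\beta'=\gamma'-\gamma\in[R,3R]$. Both $\ell(\beta)$ and
$\ell(\beta')$ are $O(\ell(\sigma))$. By Lemma~\ref{lem:digits}, there are
nonnegative $m,m'\in D\Z$ of size $O(\ell(\sigma))$ such that the last two
terms of
\[
\sigma=(\gamma'-m-m')+\Bigl(m-\frac{\beta}{b}\Bigr)+(m'-\beta')
\]
belong to $\Sigma$. The first term $x$ lies in $D\cO$, and it satisfies
$x\geq\sigma-m-m'$ and $\|x\|\leq R+m+m'$. If $C'$ is large enough, then
$x\in\Sigma$ by \eqref{eq:cone}.
\end{proof}

We let $\SL_2(\cO)$ act by fractional linear maps. Since $\lambda$ is an
algebraic integer, both $T$ and the translations $U_\tau(x)=x+\tau$ with
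$\tau\in\cO$ come from this group:
\[
T=\begin{bmatrix}1&\lambda-2\\1&\lambda-1\end{bmatrix},\qquad
U_\tau=\begin{bmatrix}1&\tau\\0&1\end{bmatrix}.
\]

\begin{lemma}\label{lem:group}
Set $\Gamma=\Sigma+\fm$. Then the following statements hold.
\begin{enumerate}
\item\label{g1} For every $x\in K$, there is $k\geq1$ such that
$W(x)\in x+\fm$ for all $W\in\SL_2(\cO)$ with $W\equiv I\pmod{E^k}$.
\item\label{g2} $\Gamma$ is an additive group.
\item\label{g3} If $x\in K$ and $T(x)\in\Sigma$, then $x\in\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{g1} Suppose $E^jx\in\cO_E$, and let $k=2j+1$. If $W=I+E^k(w_{rs})$, then
\[
W(x)-x=\frac{E^k(w_{11}x+w_{12}-w_{21}x^2-w_{22}x)}{1+E^k(w_{21}x+w_{22})}.
\]
The numerator lies in $\fm$, and the denominator lies in $1+\fm$.

\ref{g2} If $\tau\in\Sigma$, then $-\tau\in(E^k-1)\tau+\fm$ for large $k$.

\ref{g3} Choose $k$ as in \ref{g1}. Since $\SL_2(\cO/E^k\cO)$ is finite, we
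have $T^N\equiv I\pmod{E^k}$ for some $N\geq1$. Then $T^N(x)\in x+\fm$, and
$T^N(x)\in\Sigma$ by \eqref{eq:closed}.
\end{proof}

We can now remove the dependence on $\ell(\sigma)$ altogether.

\begin{proposition}\label{prop:large}
There is a constant $B>1$ such that every $\sigma\in\Gamma$ with
$\sigma\geq B$ belongs to $\Sigma$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:approx} and \ref{lem:log}, for every $k\geq1$ there is a
constant $B_k\geq a$ with the following property. For every real $s\geq B_k$,
each residue class modulo $E^k$ contained in $E\cO$ has an element $\tau$
such that
\begin{equation}\label{eq:step}
\tau\in\Sigma,\qquad\frac1{4s}\leq1-s+\tau\leq\frac1{3s},\qquad
\ell(\tau)\leq C_{E^k}\log(24s).
\end{equation}
Set $B=B_1$. Let $\sigma\in\Gamma$ with $\sigma\geq B$, and choose $k$ as in
Lemma~\ref{lem:group}\ref{g1} for $x=\sigma$. In the rest of the proof,
implied constants may depend on $\sigma$.

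Define $\sigma_0=\sigma$ and
\[
\sigma_{n+1}=T^{-1}(\sigma_n-\tau_n)=\frac1{1-\sigma_n+\tau_n}-a,
\]
where $\tau_n\in E\cO$ is chosen as in \eqref{eq:step} with $s=\sigma_n$. Then
$2\sigma_n\leq\sigma_{n+1}\leq4\sigma_n$. Fix $n_0\geq1$ with
$2^{n_0}B\geq B_k$. For $n<n_0$ we use \eqref{eq:step} with the modulus $E$.
For $n\geq n_0$ we use it with the modulus $E^k$, and we require that
$\tau_n\equiv\tau_{n-n_0}\pmod{E^k}$. Since $\sigma_n=\tau_n+T(\sigma_{n+1})$,
it suffices by \eqref{eq:closed} to show that $\sigma_n\in\Sigma$ for some $n$.

We have $\sigma_n=W_n^{-1}(\sigma)$, where
\[
W_n=U_{\tau_0}T\,U_{\tau_1}T\cdots U_{\tau_{n-1}}T\in\SL_2(\cO).
\]
By construction, $W_{jn_0}\equiv W_{n_0}^j\pmod{E^k}$ for all $j\geq1$. Hence
$W_n\equiv I\pmod{E^k}$ for infinitely many $n$. Choose $\tau\in\Sigma$ with
$\sigma-\tau\in\fm$. Then $\sigma_n-\tau\in\fm$ for infinitely many $n$.

By \eqref{eq:step}, all conjugates of $\tau_n$ have absolute value
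$e^{O(n+1)}$. Therefore $\sigma_n-\tau=P/Q$ for $n\geq1$, where all conjugates
of $P,Q\in\cO$ have absolute value $e^{O(n^2)}$. The norm of $Q$ is a nonzero
integer, and it is a multiple of $\den(P/Q)$. It follows that
$\ell(\sigma_n-\tau)=O(n^2)$. On the other hand, $\sigma_n-\tau\geq2^n-\tau$.
Thus Lemma~\ref{lem:log} gives $\sigma_n-\tau\in\Sigma$ for some $n$, and then
$\sigma_n\in\Sigma$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $\lambda>2$ be an irrational totally real algebraic integer satisfying
{\upshape(H)}. Then there is a constant $B$ with the following property. For
every $\lambda$-deficient graph $H_0$ with deficit at least $B$, there exist
rooted graphs $H_1,\dots,H_n$ such that
\[
\lmin(\langle H_0,H_1,\dots,H_n\rangle)=-\lambda.
\]
\end{theorem}
\begin{proof}
Let $B$ be as in Proposition~\ref{prop:large}. By
Lemma~\ref{lem:clique}\ref{c4}, we have $T(\eta_{H_0}(\lambda))\in\Sigma$.
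Also $T(2-\lambda)=0\in\Sigma$. By Lemma~\ref{lem:group}, the deficit
$y=2-\lambda-\eta_{H_0}(\lambda)$ belongs to $\Gamma$. Hence $y\in\Sigma$ by
Proposition~\ref{prop:large}, and the result follows from
Lemma~\ref{lem:clique}\ref{c2}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to find graphs with large deficit, and to verify (H). In the
following lemmas, $z>2$ is an arbitrary real number, and $r\in(0,1)$ is
defined by $r+1/r=z$. Suppose that a new root is joined to the roots of
disjoint $z$-positive graphs $H_1,\dots,H_n$, and no other edge is added. By
\eqref{eq:schur}, the resulting graph $H$ satisfies
\begin{equation}\label{eq:tree}
\frac1{g_H(z)}=z-\sum_{i=1}^ng_{H_i}(z),
\end{equation}
and it is $z$-positive whenever the right-hand side is positive.

\begin{lemma}\label{lem:big}
If $z\geq5/2$, then the values $g_H(z)$ of $z$-positive graphs $H$ are dense
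in $[r,\infty)$.
\end{lemma}
\begin{proof}
Let $\cG$ be the closure of the set of these values. Paths rooted at an end
show that $r\in\cG$. Set $X=[r,r+1/z]\subseteq(0,9/10]$ and
\[
\delta=\sup_{x\in X}\bigl(x-\max(\cG\cap[r,x])\bigr).
\]
For $x\geq r$, we have $z-1/x\geq r$, so $z-1/x=m/z+x'$ for some integer
$m\geq0$ and some $x'\in X$. Choose $g'\in\cG\cap[r,x']$ with
$x'-g'\leq\delta$. Since $g_{K_1}(z)=1/z$, \eqref{eq:tree} shows that
$g=1/(z-m/z-g')$ belongs to $\cG$. Moreover, $r\leq g\leq x$ and
\[
x-g=xg(x'-g')\leq x^2\delta.
\]
Taking $x\in X$, we obtain $\delta=0$. Then the same inequality shows that
every $x\geq r$ belongs to $\cG$.
\end{proof}

For smaller $z$, we use cliques. Set $p=1-r$. Then $T_z(p)=p$, and
$T_z^n(0)$ increases to $p$. The map $T_z$ sends $[p,\infty)$ onto $[p,1)$,
and its derivative there is at most $r^2$. Note that $p<1/2$ if $z<5/2$.

\begin{lemma}\label{lem:dense}
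If $2<z<5/2$, then the finite sums of values $\eta_H(z)$ of $z$-admissible
graphs $H$ are dense in $[p,\infty)$.
\end{lemma}
\begin{proof}
Let $Y$ be the intersection of $[p,\infty)$ with the closure of the set of
these sums. By Lemma~\ref{lem:clique}\ref{c1}, $Y$ contains $p$, and it is
closed under addition and under $T_z$. Let $\delta\leq p$ be the supremum of
the distances from the points of $[p,\infty)$ to $Y$. Since $2p<1$, every
$x\geq p$ can be written as $mp+T_z(x')$ with an integer $m\geq0$ and
$x'\geq p$. Hence $\delta\leq r^2\delta$, so $\delta=0$.
\end{proof}

\begin{lemma}\label{lem:start}
If $\lambda^*<z<5/2$, then there is a $z$-deficient tree with deficit greater
than $p$.
\end{lemma}
\begin{proof}
The graphs $K_1$ and $K_2$ have the values $g_1=1/z$ and $g_2=z/(z^2-1)$. It
suffices to find integers $i,j\geq0$ with
\begin{equation}\label{eq:window}
z-1<ig_1+jg_2<z-r.
\end{equation}
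Indeed, \eqref{eq:tree} then gives a $z$-positive tree $H$ with
$1<g_H(z)<1/r$, and its deficit exceeds $(z-2)r/(1-r)=p$.

With $t=r^{-2}$, the equation $g_1+g_2=1/r$ reduces to $t^3=t+1$, so it holds
at $z=\lambda^*$. By monotonicity, $g_1+g_2<1/r=z-r$ for $z>\lambda^*$. Thus we
are done if $g_1+g_2>z-1$. This is the case for $z\leq25/12$, where
$g_1+g_2>11/10$.

Suppose now that $g_1+g_2\leq z-1$. Then $z>25/12$, that is, $r<3/4$. Consider
the sequence formed by the triples
\[
mg_1+g_1+g_2,\quad mg_1+2g_2,\quad mg_1+3g_1\qquad(m=0,1,2,\dots).
\]
Its consecutive differences are $1/(z^3-z)$ and $(z^2-3)/(z^3-z)$. Both lie
in $(0,1/4)$ for $2<z<5/2$. Hence the first term exceeding $z-1$ satisfies
\eqref{eq:window}.
\end{proof}

\begin{proposition}\label{prop:deficit}
For every real $z>\lambda^*$, there are $z$-deficient graphs with arbitrarily
large deficit. Equivalently, there are $z$-deficient graphs $H$ with $g_H(z)$
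arbitrarily close to $1$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:big}, we may assume that $z<5/2$. Let $H$ be $z$-deficient
with deficit $y>p$, as given by Lemma~\ref{lem:start}. If $y<1$, then
Lemma~\ref{lem:clique}\ref{c3} shows that $[H]$ is $z$-deficient with deficit
\[
T_z^{-1}(y)\geq p+r^{-2}(y-p).
\]
Repeating this step, we may assume that $y\geq1>2p$.

Let $M>p$. For $n\geq1$, the sets $X_n=T_z^n((M,\infty))$ are nonempty open
subintervals of $(p,1)$, and they converge to the point $p$. Choose $n$ with
$y-X_n\subseteq(p,\infty)$. By Lemma~\ref{lem:dense}, there are $z$-admissible
graphs $H_1,\dots,H_k$ such that $y-\sum_i\eta_{H_i}(z)\in X_n$. We apply
Lemma~\ref{lem:clique}\ref{c3} once with these graphs, and then $n-1$ more
times with no admissible graph. This produces a $z$-deficient graph with
deficit greater than $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
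Set $\lambda=-\theta$. Then $\lambda>\lambda^*$, and $\lambda$ is a totally
real algebraic integer which is the largest of its conjugates. If $\lambda$ is
a rational integer, then $K_{\lambda,\lambda}$ has smallest eigenvalue
$\theta$. So we assume that $\lambda$ is irrational.

We verify (H). Let $z$ be a conjugate of $\lambda$ with $2<z<\lambda$. Suppose
first that $z>\lambda^*$. By Proposition~\ref{prop:deficit}, there is a
$z$-deficient graph $H$ with $1/g_H(z)>1-(\lambda-z)$. Then $\eta_H(z)<0$, and
$H$ is $\lambda$-admissible by \eqref{eq:mono}. Suppose next that
$z\leq\lambda^*$. Then Condition $(2)$ fails, so $\lambda>\ld$. By
Lemma~\ref{lem:E10}, the tree $E_{10}$ is $\lambda$-admissible, and
$\eta_{E_{10}}(z)<0$ because $2<z\leq\lambda^*<\ld$.

Thus Theorem~\ref{thm:exact} applies, and Proposition~\ref{prop:deficit} with
$z=\lambda$ supplies the graph $H_0$. The resulting graph
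$\langle H_0,H_1,\dots,H_n\rangle$ is connected, and its smallest eigenvalue
is $\theta$.
\end{proof}

\section{Sharpness and consequences}\label{sec:cons}

\begin{proposition}\label{prop:sharp}
Every open subinterval of $(-\lambda^*,-2)$ contains a minimal number which is
not the smallest eigenvalue of any graph, and whose other conjugates are
positive.
\end{proposition}
\begin{proof}
The numbers $n-\sqrt N$, where $n$ and $N$ are positive integers and $N$ is not
a square, are minimal and dense in $\R$. Their other conjugates are positive.
By Theorem~\ref{thm:JP}, the smallest eigenvalues of graphs have no limit
point in $(-\lambda^*,-2)$.
\end{proof}

Let $\lambda_0$ be the least positive number such that every minimal
$\theta<-\lambda_0$ is the smallest eigenvalue of a graph. Then
Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} give
\[
2.0198<\lambda^*\leq\lambda_0\leq\ld<2.0274.
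\]
We have not determined $\lambda_0$. Below $-\lambda^*$, the only minimal
numbers left undecided are those in $[-\ld,-\lambda^*)$ having a conjugate in
$[-\lambda^*,-2)$. None of these is quadratic, since a real quadratic integer
differs from its conjugate by at least $\sqrt5$.

The smallest eigenvalue of any symmetric integer matrix is minimal. Hence, in
the range of Part $(1)$ of Theorem~\ref{thm:main}, signs on the edges produce
no new smallest eigenvalues.

\begin{corollary}
For $\theta<-\ld$, the following statements are equivalent.
\begin{enumerate}
\item $\theta$ is minimal.
\item $\theta$ is the smallest eigenvalue of a graph.
\item $\theta$ is the smallest eigenvalue of a signed graph.
\item $\theta$ is the smallest eigenvalue of a symmetric integer matrix.
\end{enumerate}
\end{corollary}

Finally, Hoffman \cite{H77} showed that a given number in $(-2,-1)$ or in
$(-1-\sqrt2,-2)$ cannot be the smallest eigenvalue of a graph with
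sufficiently large minimum degree. The analogue for signed graphs and the
interval $(-2,-1)$ is the main theorem of \cite{GMST}. Below $-1-\ld$, a
condition on the minimum degree excludes no number.

\begin{corollary}
Let $\theta<-1-\ld$ be minimal. Then there are connected graphs with smallest
eigenvalue exactly $\theta$ and arbitrarily large minimum degree.
\end{corollary}
\begin{proof}
The number $\theta+1$ is minimal, so Theorem~\ref{thm:main} gives a connected
graph $G$ with $\lmin(G)=\theta+1$. For $t\geq2$, the Cartesian product of $G$
and $K_t$ has smallest eigenvalue $\theta$ and minimum degree at least $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ}
H.~Acharya and Z.~Jiang,
Beyond the classification theorem of Cameron, Goethals, Seidel, and Shult,
arXiv:2404.13136.

\bibitem{BEG}
H.~Bass, D.~R. Estes, and R.~M. Guralnick,
Eigenvalues of symmetric matrices and graphs,
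J. Algebra 168 (1994), 536--567.

\bibitem{CGSS}
P.~J. Cameron, J.~M. Goethals, J.~J. Seidel, and E.~E. Shult,
Line graphs, root systems, and elliptic geometry,
J. Algebra 43 (1976), 305--327.

\bibitem{DGL}
Y.~Ding, C.~Ge, and S.~Liu,
On finiteness of spectral radius order, arXiv:2508.09947.

\bibitem{Dong}
F.~Dong,
Spectral radii of connected graphs with prescribed maximum degree,
arXiv:2611.28588.

\bibitem{Doob}
M.~Doob, The limit points of eigenvalues of graphs,
Linear Algebra Appl. 114/115 (1989), 659--662.

\bibitem{Estes}
D.~R. Estes, Eigenvalues of symmetric integer matrices,
J. Number Theory 42 (1992), 292--296.

\bibitem{GMST}
A.~L. Gavrilyuk, A.~Munemasa, Y.~Sano, and T.~Taniguchi,
Signed analogue of line graphs and their smallest eigenvalues,
J. Graph Theory 98 (2021), 309--325.

\bibitem{H75}
A.~J. Hoffman, Eigenvalues of graphs,
in: Studies in Graph Theory, Part II, Math. Assoc. Amer., 1975, 225--245.

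\bibitem{H77}
A.~J. Hoffman, On graphs whose least eigenvalue exceeds $-1-\sqrt2$,
Linear Algebra Appl. 16 (1977), 153--165.

\bibitem{H77b}
A.~J. Hoffman, On limit points of the least eigenvalue of a graph,
Ars Combin. 3 (1977), 3--14.

\bibitem{JP}
Z.~Jiang and A.~Polyanskii,
Forbidden induced subgraphs for graphs and signed graphs with eigenvalues
bounded from below, arXiv:2111.10366.

\bibitem{Lind}
D.~A. Lind,
The entropies of topological Markov shifts and a related class of algebraic
integers, Ergodic Theory Dynam. Systems 4 (1984), 283--300.

\bibitem{Salez}
J.~Salez, Every totally real algebraic integer is a tree eigenvalue,
J. Combin. Theory Ser. B 111 (2015), 249--256.

\bibitem{Shearer}
J.~B. Shearer, On the distribution of the maximum eigenvalue of graphs,
Linear Algebra Appl. 114/115 (1989), 17--20.

\bibitem{WN}
R.~Woo and A.~Neumaier,
On graphs whose smallest eigenvalue is at least $-1-\sqrt2$,
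Linear Algebra Appl. 226--228 (1995), 577--591.

\end{thebibliography}

\end{document}
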